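\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\M{\mathcal{M}_F(E)}
\def\Var{\mathrm{Var}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks
\title{A short proof of the functional central limit theorem for supercritical superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Ren, Song and Zhang for supercritical superprocesses with spatially dependent branching and finite second moments. One Gaussian estimate for a martingale increment gives the finite dimensional limits in all three spectral regimes together. Tightness then follows from these limits by Doob's inequality. The proof uses no earlier central limit theorem, no excursion measures, no stochastic calculus and no stopping time criterion. It also shows that the extinction hypothesis of the original theorem can be dropped.
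\end{abstract}

\medskip
\noindent{\bf AMS Subject Classifications (2020)}: Primary 60J68; Secondary 60F17, 60F05, 60G57

\medskip
\noindent{\bf Keywords and Phrases}: Functional central limit theorem, supercritical superprocess, L\'evy--Khintchine representation, Doob's inequality.

\section{Introduction}

Central limit theorems for supercritical multitype branching processes go back to Kesten and Stigum \cite{KS} in discrete time and to Athreya \cite{Ath} in continuous time. Asmussen and Keiding \cite{AK} approached them through martingales, and Janson \cite{Janson} obtained functional versions. For spatial models, Adamczak and Mi{\l}o\'s \cite{AM} treated branching Ornstein--Uhlenbeck processes and Mi{\l}o\'s \cite{Mi} treated the corresponding superprocesses. Ren, Song and Zhang \cite{RSZ2,RSZ3} then covered general symmetric motions with spatially dependent branching, assuming only second moments.

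In \cite{RSZ}, Ren, Song and Zhang proved a functional central limit theorem for this class of superprocesses. They find the finite dimensional limits by a backward induction with excursion measures, which ends in an appeal to the fixed time theorem of \cite{RSZ3}, and then identify the covariances by recursions. They prove tightness by three separate arguments, using a martingale measure, a stochastic Fubini theorem and estimates at stopping times.

Later work has dealt with non-local branching. Dean and Horton \cite{DH} proved functional theorems for branching Markov processes under a fourth moment condition. Yang \cite{Y25} proved central limit theorems for superprocesses, with a functional version for the principal martingale, and in \cite{Y26} functional theorems for occupation times. These papers work with bounded test functions and assume convergence of the mean semigroup in the supremum norm, so they do not contain the theorem of \cite{RSZ}.

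The purpose of this paper is to give a simpler proof of that theorem. Beyond the basic properties of the model, we need only the formulas for the first two moments and the infinite divisibility of the superprocess. There are two main points.
\begin{itemize}
\item Up to a small error in $L^2$, any linear combination of the fluctuations is a sum of martingale increments over disjoint time intervals. A single estimate (Lemma \ref{lem:step}) shows that each increment is nearly Gaussian given the past. The limiting covariances appear directly as inner products of explicit kernels.
\item Each fluctuation process is a martingale plus the time integral of a process bounded in $L^2$. For such processes, tightness follows from the finite dimensional convergence (Lemma \ref{lem:tight}), so no further estimate on the superprocess is needed.
\end{itemize}

The devices have precedents. Marks and Mi{\l}o\'s \cite{MM} and Ren, Song, Sun and Zhao \cite{RSSZ} proved stable limit theorems at a fixed time by cutting the fluctuation into increments over unit intervals and comparing conditional characteristic functions. The replacement of factors one at a time is Lindeberg's method. Yang \cite{Y25} used the L\'evy--Khintchine representation in place of excursion measures, which avoids the need for extinction. For martingales, the passage from finite dimensional convergence to tightness is due to Loynes \cite{Loynes} and Aldous \cite{Aldous}; see also Brown \cite{Brown}. The supermartingale in Lemma \ref{lem:pot} is the one used in \cite[Section 2.3]{RSZ}. Our contribution is to combine these ideas into one short argument for the whole theorem. The versions we need are all proved below.

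The rest of this section describes the model and states the theorem. Section 2 gives the estimates on the superprocess, and Section 3 derives the theorem from them.

\subsection{Spatial process}

The setting is that of \cite{RSZ}. Let $m$ be a $\sigma$-finite Borel measure with full support on a locally compact separable metric space $E$. Let $\xi=\{\xi_t,\Pi_x\}$ be an $m$-symmetric Hunt process on $E$, possibly killed; all functions vanish at the cemetery point. We assume that $\xi$ has a continuous, strictly positive, symmetric transition density $p_t(x,y)$ with respect to $m$, and that
\begin{description}
\item[(a)] $x\mapsto p_t(x,x)$ is in $L^1(E,m)$ for every $t>0$;
\item[(b)] $x\mapsto p_{t_0}(x,x)$ is in $L^2(E,m)$ for some $t_0>0$.
\end{description}
We write $L^p=L^p(E,m)$, with norm $\|\cdot\|_p$, and $(\cdot,\cdot)_m$ for the inner product of $L^2$.

\subsection{Superprocesses}

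Let $\beta\ge0$, $a$ and $b\ge 0$ be bounded Borel functions on $E$, and let $n$ be a kernel from $E$ to $(0,\infty)$ with $\sup_x\int y^2n(x,dy)<\infty$. The branching mechanism is
$$
\psi(x,\lambda)=-a(x)\lambda+b(x)\lambda^2+\int_{(0,\infty)}(e^{-\lambda y}-1+\lambda y)\,n(x,dy).
$$
Let $\M$ be the space of finite measures on $E$ with the weak topology, and put $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. The superprocess $X=\{X_t,\G_t,\P_\nu\}$ is the $\M$-valued Markov process such that, for bounded Borel $\varphi\ge0$,
$$
\P_\nu e^{-\langle\varphi,X_t\rangle}=e^{-\langle u_\varphi(\cdot,t),\nu\rangle},\qquad
u_\varphi(x,t)+\Pi_x\int_0^t\beta(\xi_s)\psi(\xi_s,u_\varphi(\xi_s,t-s))\,ds=\Pi_x\varphi(\xi_t).
$$
As in \cite{RSZ}, we take its Hunt realization, so the paths are c\`adl\`ag. Set
$$
\alpha=\beta a,\qquad A(x)=\beta(x)\Big(2b(x)+\int_0^\infty y^2n(x,dy)\Big),\qquad
T_t\varphi(x)=\Pi_x\Big[e^{\int_0^t\alpha(\xi_s)ds}\varphi(\xi_t)\Big],
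$$
and fix $K>0$ with $|\alpha|+A\le K$.

We use the following basic properties of $(T_t)$; see \cite[Section 1]{RSZ2}. It is a strongly continuous semigroup on each $L^p$, $1\le p<\infty$, and $T_t$ has norm at most $e^{Kt}$. It has a continuous symmetric kernel $q_t(x,y)$, and $a_t(x):=q_t(x,x)$ is in $L^2$ for $t\ge t_0$. For $t>0$ and $\varphi\in L^2$, the function $T_t\varphi$ is continuous, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:smooth}
|T_t\varphi(x)|\le a_{2t}(x)^{1/2}\|\varphi\|_2 .
\end{equation}
In particular, $T_{t_0}$ is bounded from $L^2$ to $L^4$. The generator has eigenvalues $-\lambda_1>-\lambda_2>\cdots$, of finite multiplicities $n_k$ and with no finite accumulation point. There is an orthonormal basis $\{\phi^{(k)}_j:k\ge1,\ 1\le j\le n_k\}$ of $L^2$ consisting of continuous functions in $L^4$ with $T_t\phi_j^{(k)}=e^{-\lambda_kt}\phi_j^{(k)}$. Moreover $n_1=1$ and $\phi_1:=\phi_1^{(1)}>0$. We assume throughout that $X$ is supercritical: $\lambda_1<0$.

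We also use two textbook facts about superprocesses. The first is the pair of moment formulas \cite[Propositions 2.27 and 2.38]{Li}: for bounded Borel $\varphi$,
\begin{equation}\label{e:mom}
\P_\nu\langle\varphi,X_r\rangle=\langle T_r\varphi,\nu\rangle,\qquad
\Var_\nu\langle\varphi,X_r\rangle=\int_0^r\big\langle T_{r-u}[A(T_u\varphi)^2],\nu\big\rangle\,du .
\end{equation}
The second is the L\'evy--Khintchine representation \cite[Section 2.1]{Li}. For each $r>0$ there are a bounded kernel $\ell_r$ on $E$ and a kernel $\Lambda_r$ from $E$ to $\M\setminus\{0\}$ such that, for bounded Borel $\varphi\ge0$,
\begin{equation}\label{e:LK}
u_\varphi(x,r)=\langle\varphi,\ell_r(x,\cdot)\rangle+\int\big(1-e^{-\langle\varphi,\omega\rangle}\big)\Lambda_r(x,d\omega).
\end{equation}

\subsection{Main result}

Fix $\mu\in\M$ with compact support. Put
$$
H_t^{k,j}=e^{\lambda_kt}\langle\phi_j^{(k)},X_t\rangle,\qquad W_t=H_t^{1,1}.
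$$
These are $\P_\mu$-martingales. When $2\lambda_k<\lambda_1$ they converge in $L^2(\P_\mu)$, as we check in Lemma \ref{lem:mom}. The limits are denoted by $H^{k,j}_\infty$ and $W_\infty$.

Let $\C_l$ be the span of the $\phi_j^{(k)}$ with $2\lambda_k<\lambda_1$. Let $\C_c$ be the span of those with $2\lambda_k=\lambda_1$, which may be $\{0\}$. Both spaces are finite dimensional. Let $\C_s$ consist of the functions in $L^2\cap L^4$ that are orthogonal to $\C_l$ and $\C_c$. For $g=\sum b_j^k\phi_j^{(k)}\in\C_l$, put
$$
I_ug=\sum e^{\lambda_ku}b_j^k\phi_j^{(k)},\qquad F_t(g)=\sum e^{-\lambda_kt}b_j^kH_\infty^{k,j}.
$$
Fix $q>\max\{K,-2\lambda_1\}$. For $f\in L^2$, define
$$
U_qf(x)=\int_0^\infty e^{-qs}T_sf(x)\,ds
$$
wherever $U_q|f|(x)<\infty$. The values elsewhere are immaterial, by Lemma \ref{lem:pot}. The operator $U_q$ is the resolvent of $(T_t)$. It is bounded on $L^2$ and on $L^4$, and it maps $\C_s$ into itself.

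For $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$, define $\rho_h^2=(Ah^2,\phi_1)_m$ and
\begin{align*}
\sigma_{f,\tau}&=e^{\lambda_1\tau/2}\int_0^\infty e^{\lambda_1s}\big(A(T_sf)(T_{s+\tau}f),\phi_1\big)_m\,ds,\\
\beta_{g,\tau}&=e^{-\lambda_1\tau/2}\int_0^\infty e^{-\lambda_1s}\big(A(I_sg)(I_{s+\tau}g),\phi_1\big)_m\,ds,\\
\eta_{\tau_1,\tau_2}(f,g)&=-e^{\lambda_1(\tau_1+\tau_2)/2}\int_{\tau_1}^{\tau_2}e^{-\lambda_1u}\big(A(T_{\tau_2-u}f)(I_{u-\tau_1}g),\phi_1\big)_m\,du .
\end{align*}
Let $\D(\R^d)$ be the Skorokhod space of c\`adl\`ag maps $[0,\infty)\to\R^d$.

\begin{thrm}[{\cite[Theorem 1.1]{RSZ}}]\label{thm}
Let $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$. For $t>0$ and $\tau\ge0$, put
\begin{align*}
Y_t^{1,f}(\tau)&=e^{\lambda_1(t+\tau)/2}\langle f,X_{t+\tau}\rangle,\\
Y_t^{2,h}(\tau)&=t^{-1/2}e^{\lambda_1(t+\tau)/2}\langle h,X_{t+\tau}\rangle,\\
Y_t^{3,g}(\tau)&=e^{\lambda_1(t+\tau)/2}\big(\langle g,X_{t+\tau}\rangle-F_{t+\tau}(g)\big),
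\end{align*}
and view $W_t$ as a process constant in $\tau$. Under $\P_\mu$, the process $(W_t,Y_t^{1,U_qf},Y_t^{2,h},Y_t^{3,g})$ is a random element of $\D(\R^4)$ for every $t>0$, and as $t\to\infty$,
$$
\big(W_t,Y_t^{1,U_qf},Y_t^{2,h},Y_t^{3,g}\big)\stackrel{d}{\longrightarrow}
\big(W_\infty,\sqrt{W_\infty}\,G^{1,U_qf},\sqrt{W_\infty}\,G^{2,h},\sqrt{W_\infty}\,G^{3,g}\big)\quad\mbox{in }\D(\R^4).
$$
In the limit, $W_\infty$, $G^{2,h}$ and $(G^{1,U_qf},G^{3,g})$ are independent. The process $G^{2,h}$ is constant in $\tau$ with law $\mathcal N(0,\rho_h^2)$. The pair $(G^{1,U_qf},G^{3,g})$ is a continuous centered Gaussian process such that, for $0\le\tau_1\le\tau_2$,
\begin{equation}\label{e:cov}
\begin{aligned}
E\big[G^{1,U_qf}(\tau_1)G^{1,U_qf}(\tau_2)\big]&=\sigma_{U_qf,\tau_2-\tau_1},&
E\big[G^{3,g}(\tau_1)G^{3,g}(\tau_2)\big]&=\beta_{g,\tau_2-\tau_1},\\
E\big[G^{3,g}(\tau_1)G^{1,U_qf}(\tau_2)\big]&=\eta_{\tau_1,\tau_2}(U_qf,g),&
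E\big[G^{1,U_qf}(\tau_1)G^{3,g}(\tau_2)\big]&=0.
\end{aligned}
\end{equation}
\end{thrm}

\begin{remark}\rm
In \cite{RSZ} it is also assumed that $\P_{\delta_x}(X_t=0)\in(0,1)$ for all $x\in E$ and $t>0$. We do not need this. The statement there mentions $t=0$ as well, but $Y_t^{2,h}$ is defined only for $t>0$.
\end{remark}

\section{Preliminaries}

We write $\P$ for $\P_\mu$ and for its expectation. The letter $C$ denotes constants that may change from line to line. Let $\cH=L^2\cap L^4$, with norm $\|\varphi\|=\|\varphi\|_2+\|\varphi\|_4$. It is convenient to absorb the normalization into the notation:
$$
S_u=e^{\lambda_1u/2}T_u,\qquad Z_t(\varphi)=e^{\lambda_1t/2}\langle\varphi,X_t\rangle,\qquad
\bar Z_t(g)=Z_t(g)-e^{\lambda_1t/2}F_t(g)\quad(g\in\C_l).
$$
Thus $Y^{1,f}_t(\tau)=Z_{t+\tau}(f)$, $Y^{2,h}_t(\tau)=t^{-1/2}Z_{t+\tau}(h)$ and $Y^{3,g}_t(\tau)=\bar Z_{t+\tau}(g)$. On $\C_l$, the semigroup $S$ extends to a group by $S_{-u}g=e^{-\lambda_1u/2}I_ug$.

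The spaces $\C_s$, $\C_c$ and $\C_l$ are invariant under $S$. With $\kappa=\min\{|\lambda_k-\lambda_1/2|:2\lambda_k\ne\lambda_1\}>0$, we have for $f\in\C_s$, $h\in\C_c$, $g\in\C_l$ and $u\ge0$,
\begin{equation}\label{e:decay}
\|S_uf\|\le Ce^{-\kappa u}\|f\|,\qquad S_uh=h,\qquad \|S_{-u}g\|\le Ce^{-\kappa u}\|g\|.
\end{equation}
In the $L^2$ norm, all three follow from the eigenfunction expansion. This suffices for $g$, since $\C_l$ is finite dimensional. For $f$, use in addition $\|S_uf\|_4\le C\|S_{u-t_0}f\|_2$ when $u\ge t_0$, and $\|S_uf\|_4\le e^{Kt_0}\|f\|_4$ when $u\le t_0$.

\subsection{Estimates on the moments of $X$}

Since $a_{2t}$ is continuous and $\mu$ has compact support, \eqref{e:smooth} gives
\begin{equation}\label{e:first}
\P\langle|\varphi|,X_t\rangle=\langle T_t|\varphi|,\mu\rangle\le\langle a_{2t}^{1/2},\mu\rangle\,\|\varphi\|_2<\infty,\qquad t>0,\ \varphi\in L^2 .
\end{equation}
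So for fixed $t>0$, the variable $\langle\varphi,X_t\rangle$ is a.s.\ determined by the class of $\varphi$ in $L^2$. Next, $(T_u\varphi)^2\le e^{Ku}T_u(\varphi^2)$, so \eqref{e:mom} yields
\begin{equation}\label{e:varbd}
\Var_\nu\langle\varphi,X_r\rangle\le Kre^{Kr}\langle T_r(\varphi^2),\nu\rangle .
\end{equation}
By truncation, \eqref{e:mom} and \eqref{e:varbd} hold whenever $\langle T_r(\varphi^2),\nu\rangle<\infty$. For $\varphi\in\cH$ and $r>0$, this covers $\nu=\delta_x$, $\nu=\mu$ and, almost surely, $\nu=X_s$.

By the Markov property, $\P[Z_t(\varphi)|\G_s]=Z_s(S_{t-s}\varphi)$. Our basic objects are the martingale increments
$$
D_{s,t}(\varphi)=Z_t(\varphi)-Z_s(S_{t-s}\varphi),\qquad 0<s\le t,\ \varphi\in\cH .
$$
They telescope:
\begin{equation}\label{e:add}
D_{s,t}(\varphi)=D_{s,u}(S_{t-u}\varphi)+D_{u,t}(\varphi),\qquad s\le u\le t .
\end{equation}
By \eqref{e:mom}, $\P[D_{s,s+r}(\varphi)^2|\G_s]=e^{\lambda_1s}\langle V_r\varphi,X_s\rangle$, where
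$$
V_r\varphi(x):=e^{\lambda_1r}\Var_{\delta_x}\langle\varphi,X_r\rangle=\int_0^re^{\lambda_1(r-u)}T_{r-u}[A(S_u\varphi)^2](x)\,du .
$$
Put $Q(\varphi,\chi)=(A\varphi\chi,\phi_1)_m$ and $Q(\varphi)=Q(\varphi,\varphi)$, so that $|Q(\varphi,\chi)|\le K\|\varphi\|\,\|\chi\|$. The operator $e^{\lambda_1u}T_u$ is a self-adjoint contraction of $L^2$ that fixes $\phi_1$. Hence
\begin{equation}\label{e:V}
\|V_r\varphi\|_2\le K\int_0^r\|S_u\varphi\|^2du,\qquad
v_r(\varphi):=(V_r\varphi,\phi_1)_m=\int_0^rQ(S_u\varphi)\,du .
\end{equation}

\begin{lemma}\label{lem:mom}
The following hold for $t\ge s\ge t_0$, with $C$ independent of $s$, $t$ and the test functions.
\begin{enumerate}
\item[(1)] $e^{\lambda_1t}\,\P\langle|\varphi|,X_t\rangle\le C\|\varphi\|_2$ for $\varphi\in L^2$.
\item[(2)] $\P D_{s,t}(\varphi)^2\le C\int_0^{t-s}\|S_u\varphi\|^2du$ for $\varphi\in\cH$.
\item[(3)] If $2\lambda_k<\lambda_1$, then $H^{k,j}$ converges in $L^2(\P)$. For $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$,
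$$
\P Z_t(f)^2\le C\|f\|^2,\qquad \P Z_t(h)^2\le Ct\|h\|^2,\qquad \P\bar Z_t(g)^2\le C\|g\|^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{e:first} at time $t_0$ to the function $e^{\lambda_1(t-t_0)}T_{t-t_0}|\varphi|$, whose $L^2$ norm is at most $\|\varphi\|_2$. Part (2) follows from (1), applied to $V_{t-s}\varphi$ at time $s$, and \eqref{e:V}.

By \eqref{e:first} and \eqref{e:varbd}, $\P Z_{t_0}(\varphi)^2\le C\|\varphi\|^2$. Since $Z_t(\varphi)=Z_{t_0}(S_{t-t_0}\varphi)+D_{t_0,t}(\varphi)$, the bounds for $f$ and $h$ follow from (2) and \eqref{e:decay}. For $g=\sum b_j^k\phi_j^{(k)}\in\C_l$,
\begin{equation}\label{e:large}
D_{t,t+r}(S_{-r}g)=\sum b_j^ke^{(\lambda_1/2-\lambda_k)t}\big(H_{t+r}^{k,j}-H_t^{k,j}\big).
\end{equation}
By (2) and \eqref{e:decay}, this has second moment at most $C\|g\|^2$ for every $r\ge0$. Taking $g=\phi_j^{(k)}$ shows that the martingale $H^{k,j}$ is bounded in $L^2(\P)$, so it converges. As $r\to\infty$, \eqref{e:large} tends to $-\bar Z_t(g)$ in $L^2(\P)$, which gives the last bound.
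\end{proof}

Comparing \eqref{e:large} with $\bar Z_t(g)=\sum b_j^ke^{(\lambda_1/2-\lambda_k)t}(H_t^{k,j}-H_\infty^{k,j})$, we also get
\begin{equation}\label{e:back}
\bar Z_t(g)=\bar Z_{t+r}(S_{-r}g)-D_{t,t+r}(S_{-r}g).
\end{equation}

\begin{lemma}\label{lem:lln}
If $\varphi\in L^2$, then $e^{\lambda_1t}\langle\varphi,X_t\rangle\to(\varphi,\phi_1)_mW_\infty$ in $L^1(\P)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}(1), linearity and density, we may take $\varphi=\phi_j^{(k)}$. For $k=1$ the claim is $W_t\to W_\infty$. For $k\ge2$ we have
$e^{\lambda_1t}\langle\varphi,X_t\rangle=e^{(\lambda_1-\lambda_k)t}H_t^{k,j}=e^{\lambda_1t/2}Z_t(\varphi)$.
This tends to $0$ by Lemma \ref{lem:mom}(3): use the first expression if $2\lambda_k<\lambda_1$, and the second otherwise.
\end{proof}

\subsection{Gaussian approximation of an increment}

By \eqref{e:LK}, $X_r$ is distributed under $\P_\nu$ as a fixed measure plus the sum of the points of a Poisson process with intensity $\int\nu(dx)\Lambda_r(x,\cdot)$. So if $\langle T_r(\varphi^2),\nu\rangle<\infty$, Campbell's formulas give
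\begin{align}
\Var_\nu\langle\varphi,X_r\rangle&=\int\nu(dx)\int\langle\varphi,\omega\rangle^2\Lambda_r(x,d\omega),\label{e:camp1}\\
\P_\nu e^{i(\langle\varphi,X_r\rangle-\langle T_r\varphi,\nu\rangle)}&=\exp\int\nu(dx)\int\big(e^{i\langle\varphi,\omega\rangle}-1-i\langle\varphi,\omega\rangle\big)\Lambda_r(x,d\omega).\label{e:camp2}
\end{align}

The factor $\theta^2$ in the next lemma will let us add up the errors of about $t$ increments, each scaled by $t^{-1/2}$.

\begin{lemma}\label{lem:step}
Let $\varphi\in\cH$ and $r>0$. There is a function $\zeta_{\varphi,r}(s)$, tending to $0$ as $s\to\infty$, such that for all $s\ge t_0$ and $|\theta|\le1$,
$$
\P\Big|\P\big[e^{i\theta D_{s,s+r}(\varphi)}\big|\G_s\big]-e^{-\theta^2v_r(\varphi)W_\infty/2}\Big|\le\theta^2\zeta_{\varphi,r}(s).
$$
\end{lemma}

\begin{proof}
Put $y=y(\omega)=e^{\lambda_1r/2}\langle\varphi,\omega\rangle$ and $c=\theta e^{\lambda_1s/2}$. By \eqref{e:camp1}, $\int y^2\Lambda_r(x,d\omega)=V_r\varphi(x)<\infty$. By the Markov property and \eqref{e:camp2}, the conditional expectation in the lemma equals $e^\Psi$, where
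$$
\Psi=\int X_s(dx)\int(e^{icy}-1-icy)\,\Lambda_r(x,d\omega).
$$
Since $|e^{iz}-1-iz+z^2/2|\le z^2(1\wedge|z|)$ for real $z$,
$$
\big|\Psi+\tfrac12\theta^2e^{\lambda_1s}\langle V_r\varphi,X_s\rangle\big|\le\theta^2e^{\lambda_1s}\langle R_s,X_s\rangle,\qquad
R_s(x):=\int y^2\big(1\wedge e^{\lambda_1s/2}|y|\big)\Lambda_r(x,d\omega).
$$
The exponential is $1$-Lipschitz on the closed left half-plane. Hence, by Lemma \ref{lem:mom}(1), the stated inequality holds with
$$
\zeta_{\varphi,r}(s)=C\|R_s\|_2+\tfrac12\P\big|e^{\lambda_1s}\langle V_r\varphi,X_s\rangle-v_r(\varphi)W_\infty\big| .
$$
Because $\lambda_1<0$, we have $R_s\to0$ pointwise, and $R_s\le V_r\varphi\in L^2$. So the first term tends to $0$. The second tends to $0$ by Lemma \ref{lem:lln}.
\end{proof}

\subsection{Potential functions}

For $\varphi=U_qf$ with $f\in\cH$, put $B\varphi=(q+\lambda_1/2)\varphi-f\in\cH$. Since $U_q$ is the resolvent of $(T_t)$, the operator $B$ is the generator of $(S_t)$, and
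\begin{equation}\label{e:gen}
S_r\varphi-\varphi=\int_0^rS_uB\varphi\,du\qquad\mbox{in }\cH .
\end{equation}
Every eigenfunction is of this form: $\phi_j^{(k)}=U_q[(q+\lambda_k)\phi_j^{(k)}]$ wherever $U_q|\phi_j^{(k)}|<\infty$, and $B\phi_j^{(k)}=(\lambda_1/2-\lambda_k)\phi_j^{(k)}$. The next lemma therefore applies to all elements of $\C_c$ and $\C_l$.

\begin{lemma}\label{lem:pot}
Let $f\in\cH$ and $\varphi=U_qf$. Almost surely, $\langle U_q|f|,X_t\rangle<\infty$ for all $t>0$, and $t\mapsto Z_t(\varphi)$ is c\`adl\`ag on $(0,\infty)$. Moreover, for $t\ge t_0$,
$$
\tau\mapsto Z_{t+\tau}(\varphi)-Z_t(\varphi)-\int_0^\tau Z_{t+u}(B\varphi)\,du
$$
is a martingale with respect to $(\G_{t+\tau})_{\tau\ge0}$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $f\ge0$. If $f$ is bounded, then $U_qf$ is bounded and continuous, and $T_rU_qf\le e^{qr}U_qf$. So $e^{-qt}\langle U_qf,X_t\rangle$ is a nonnegative c\`adl\`ag supermartingale. In general, put $f_n=f\wedge n$. Apply the maximal inequality to the supermartingale associated with $f_l-f_n$, and let $l\uparrow\infty$. By monotone convergence and \eqref{e:first}, for $s,\epsilon>0$,
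$$
\epsilon\,\P\Big(\sup_{t\ge s}e^{-qt}\langle U_q(f-f_n),X_t\rangle>\epsilon\Big)\le\langle a_{2s}^{1/2},\mu\rangle\,\|U_q(f-f_n)\|_2\longrightarrow0\qquad(n\to\infty).
$$
The supremum decreases in $n$, so it tends to $0$ a.s. Thus $\langle U_qf,X_t\rangle$ is a.s.\ a locally uniform limit on $(0,\infty)$ of finite c\`adl\`ag processes.

For the second assertion, let $s\ge t_0$. By \eqref{e:gen}, Lemma \ref{lem:mom}(1) and Fubini's theorem,
$$
\P[Z_{s+r}(\varphi)-Z_s(\varphi)|\G_s]=\int_0^rZ_s(S_uB\varphi)\,du=\P\Big[\int_0^rZ_{s+u}(B\varphi)\,du\Big|\G_s\Big].
$$
\end{proof}

\section{Proof of the main result}

From now on, constants may also depend on the test functions.

\subsection{Finite dimensional convergence}

For $f\in\C_s$, $g\in\C_l$ and $\tau\ge0$, define $\cH$-valued kernels on $\R$ by
$$
\Gamma^1_\tau(u)=\mathbf 1_{\{u\le\tau\}}S_{\tau-u}f,\qquad \Gamma^3_\tau(u)=-\mathbf 1_{\{u>\tau\}}S_{\tau-u}g .
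$$
Their norms are at most $Ce^{-\kappa|u-\tau|}$, by \eqref{e:decay}. The form $[\Gamma,\Gamma']=\int_\R Q(\Gamma(u),\Gamma'(u))\,du$ is nonnegative definite. So there is a centered Gaussian process $(G^{1,f},G^{3,g})$ whose covariances are the products $[\cdot,\cdot]$ of the corresponding kernels. For $\tau_1\le\tau_2$ and $\tau=\tau_2-\tau_1$, the definitions give
\begin{equation}\label{e:gram}
\begin{aligned}
{}[\Gamma^1_{\tau_1},\Gamma^1_{\tau_2}]&=\int_0^\infty Q(S_uf,S_{u+\tau}f)\,du=\sigma_{f,\tau},\\
[\Gamma^3_{\tau_1},\Gamma^3_{\tau_2}]&=\int_0^\infty Q(S_{-u}g,S_{-u-\tau}g)\,du=\beta_{g,\tau},\\
[\Gamma^3_{\tau_1},\Gamma^1_{\tau_2}]&=-\int_{\tau_1}^{\tau_2}Q(S_{\tau_1-u}g,S_{\tau_2-u}f)\,du=\eta_{\tau_1,\tau_2}(f,g).
\end{aligned}
\end{equation}
Also $[\Gamma^1_{\tau_1},\Gamma^3_{\tau_2}]=0$, because these two kernels have disjoint supports. These are the covariances \eqref{e:cov}, with $f$ in place of $U_qf$. We take $W_\infty$, $G^{2,h}\sim\mathcal N(0,\rho_h^2)$ and $(G^{1,f},G^{3,g})$ to be independent.

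\begin{lemma}\label{lem:fdd}
Let $f\in\C_s$, $h\in\C_c$ and $g\in\C_l$. As $t\to\infty$, the finite dimensional distributions of $(W_t,Y_t^{1,f},Y_t^{2,h},Y_t^{3,g})$ converge to those of $(W_\infty,\sqrt{W_\infty}G^{1,f},\sqrt{W_\infty}G^{2,h},\sqrt{W_\infty}G^{3,g})$.
\end{lemma}

\begin{proof}
Fix $\tau_1,\dots,\tau_n\ge0$ and real numbers $\theta,\theta_{1,j},\theta_{2,j},\theta_{3,j}$; constants may depend on these. Put
\begin{gather*}
\Xi_t=\sum_j\big(\theta_{1,j}Y_t^{1,f}(\tau_j)+\theta_{2,j}Y_t^{2,h}(\tau_j)+\theta_{3,j}Y_t^{3,g}(\tau_j)\big),\\
\Gamma=\sum_j\big(\theta_{1,j}\Gamma^1_{\tau_j}+\theta_{3,j}\Gamma^3_{\tau_j}\big),\qquad c=\sum_j\theta_{2,j}.
\end{gather*}
By L\'evy's continuity theorem, it suffices to show that
\begin{equation}\label{e:goal}
\P e^{i\theta W_t+i\Xi_t}\longrightarrow\P e^{(i\theta-\Sigma/2)W_\infty},\qquad \Sigma:=c^2\rho_h^2+[\Gamma,\Gamma].
\end{equation}

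\emph{Step 1: reduction to a sum of increments.}
Fix $L>\max_j\tau_j$, and let $-L=u_0<\dots<u_p=L$ be the points $\pm L,\tau_1,\dots,\tau_n$ in increasing order. Put $t'=\lfloor\sqrt t\rfloor$ and $t''=\lfloor t-L\rfloor$, with $t$ so large that $t_0\le t'<t''$ and $c^2\le t$. For $\tau\in\{\tau_1,\dots,\tau_n\}$, the identities \eqref{e:add} and \eqref{e:back} give
\begin{align*}
Z_{t+\tau}(f)&=\sum_{l=1}^pD_{t+u_{l-1},t+u_l}\big(\Gamma^1_\tau(u_l)\big)+Z_{t-L}(S_{\tau+L}f),\\
\bar Z_{t+\tau}(g)&=\sum_{l=1}^pD_{t+u_{l-1},t+u_l}\big(\Gamma^3_\tau(u_l)\big)+\bar Z_{t+L}(S_{\tau-L}g),\\
Z_{t+\tau}(h)&=\sum_{s=t'}^{t''-1}D_{s,s+1}(h)+Z_{t'}(h)+D_{t'',t+\tau}(h).
\end{align*}
By Lemma \ref{lem:mom} and \eqref{e:decay}, the last terms of the first two lines have $L^2(\P)$ norm at most $Ce^{-\kappa L}$. The last two terms of the third line have norm at most $C(t^{1/4}+\sqrt{2L+1})=o(t^{1/2})$. Therefore
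$$
\Xi_t^L:=\sum_{s=t'}^{t''-1}ct^{-1/2}D_{s,s+1}(h)+\sum_{l=1}^pD_{t+u_{l-1},t+u_l}\big(\Gamma(u_l)\big)
$$
satisfies, with $C$ independent of $L$,
\begin{equation}\label{e:trunc}
\limsup_{t\to\infty}\P|\Xi_t-\Xi_t^L|\le Ce^{-\kappa L}.
\end{equation}

\emph{Step 2: replacing the increments one at a time.}
Call the summands of $\Xi_t^L$, in the order written, $\Delta_1,\dots,\Delta_J$. Let $s_j\ge t'$ be the left endpoint of the time interval of $\Delta_j$. Then $\Delta_1,\dots,\Delta_{j-1}$ are $\G_{s_j}$-measurable. Attach a number $w_j\ge0$ to each summand as follows. For a term of the first sum, take $w_j=c^2t^{-1}v_1(h)=c^2t^{-1}\rho_h^2$. For the $l$th term of the second sum, take
$$
w_j=v_{u_l-u_{l-1}}\big(\Gamma(u_l)\big)=\int_{u_{l-1}}^{u_l}Q(\Gamma(u))\,du .
$$
The last equality holds by \eqref{e:V}, because $\Gamma(u)=S_{u_l-u}\Gamma(u_l)$ on $(u_{l-1},u_l]$. As $t\to\infty$,
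$$
\sum_jw_j\longrightarrow\Sigma_L:=c^2\rho_h^2+\int_{-L}^LQ(\Gamma(u))\,du .
$$
For $0\le j\le J$, put
$$
\Phi_j=\P\exp\Big\{i\theta W_{t'}+i\sum_{l\le j}\Delta_l-\frac12W_{t'}\sum_{l>j}w_l\Big\}.
$$
The difference $\Phi_j-\Phi_{j-1}$ is the expectation of $e^{i\Delta_j}-e^{-w_jW_{t'}/2}$ times a $\G_{s_j}$-measurable factor of modulus at most $1$. Condition on $\G_{s_j}$, replace $W_{t'}$ by $W_\infty$, and sum over $j$. This gives
$$
|\Phi_J-\Phi_0|\le\sum_j\P\Big|\P[e^{i\Delta_j}|\G_{s_j}]-e^{-w_jW_\infty/2}\Big|+\frac12\,\P|W_\infty-W_{t'}|\sum_jw_j .
$$
The last term tends to $0$. By Lemma \ref{lem:step}, the sum before it is at most
$$
c^2\sup_{s\ge t'}\zeta_{h,1}(s)+\sum_{l=1}^p\zeta_{\Gamma(u_l),\,u_l-u_{l-1}}(t+u_{l-1}),
$$
which also tends to $0$. Since $W_t$ and $W_{t'}$ both converge to $W_\infty$, we conclude that
$$
\P e^{i\theta W_t+i\Xi^L_t}\longrightarrow\P e^{(i\theta-\Sigma_L/2)W_\infty}.
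$$
Now let $L\to\infty$. Then $\Sigma_L\to\Sigma$, and \eqref{e:trunc} yields \eqref{e:goal}.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $f\in\C_s$ and $g\in\C_l$, and let $G$ be either $G^{1,U_qf}$ or $G^{3,g}$. Then
$$
E|G(\tau+\delta)-G(\tau)|^4\le C\delta^2,\qquad \tau\ge0,\ 0\le\delta\le1 .
$$
In particular, $(G^{1,U_qf},G^{3,g})$ has a continuous version.
\end{lemma}

\begin{proof}
Put $\varphi=U_qf$. By \eqref{e:gen}, $\|S_\delta\varphi-\varphi\|\le C\delta$. So \eqref{e:gram} and \eqref{e:decay} give
$$
E|G^{1,\varphi}(\tau+\delta)-G^{1,\varphi}(\tau)|^2=2(\sigma_{\varphi,0}-\sigma_{\varphi,\delta})=2\int_0^\infty Q\big(S_u\varphi,S_u(\varphi-S_\delta\varphi)\big)\,du\le C\delta .
$$
The same computation applies to $G^{3,g}$, with $S_{-u}$ and $\|S_{-\delta}g-g\|\le C\delta$. The fourth moment bound follows because the increments are Gaussian, and Kolmogorov's criterion gives continuity.
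\end{proof}

\subsection{Tightness}

For a path $y$, let $\mathrm{osc}_N(y,\delta)=\sup\{|y(\tau)-y(\tau')|:\tau,\tau'\in[0,N],\ |\tau-\tau'|\le\delta\}$. We use the standard criterion \cite[Chapter VI, 3.20 and 3.26]{JS}. Suppose that c\`adl\`ag $\R^d$-valued processes converge in finite dimensional distributions to a continuous process, and that each coordinate $Y_t$ satisfies
\begin{equation}\label{e:osc}
\lim_{\delta\to0}\limsup_{t\to\infty}\P\big(\mathrm{osc}_N(Y_t,\delta)>\epsilon\big)=0\qquad\mbox{for all }N,\epsilon>0 .
\end{equation}
Then they converge in distribution in $\D(\R^d)$.

The next lemma adapts the idea of \cite{Loynes,Aldous} to allow a drift. Neither the drift nor the initial value needs to be adapted.

\begin{lemma}\label{lem:tight}
For $t\ge t_0$, let
$$
Y_t(\tau)=Y_t(0)+M_t(\tau)+\int_0^\tau Y_t'(u)\,du,
$$
where $M_t$ is a real c\`adl\`ag martingale and $Y_t'$ is a measurable process. Assume the following.
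\begin{enumerate}
\item[(1)] For every $N$, $\sup_{t\ge t_0}\sup_{\tau\le N}\P\big(Y_t(\tau)^2+Y_t'(\tau)^2\big)<\infty$.
\item[(2)] The finite dimensional distributions of $Y_t$ converge to those of a process $Y$ such that $E|Y(\tau+\delta)-Y(\tau)|^4\le C\delta^2$ for $\tau\ge0$ and $0\le\delta\le1$.
\end{enumerate}
Then \eqref{e:osc} holds.
\end{lemma}

\begin{proof}
Fix $N,\epsilon>0$, and let $s\in[0,N]$ and $\delta\in(0,1]$. Put
$$
\Delta_t=|Y_t(s+\delta)-Y_t(s)|,\qquad R_t=\int_s^{s+\delta}|Y_t'(u)|\,du,\qquad \widetilde M_t(\tau)=|M_t(\tau)-M_t(s)| .
$$
By (1) and the Cauchy--Schwarz inequality, $\P R_t^2\le C\delta^2$. For $\tau\in[s,s+\delta]$ we have $|Y_t(\tau)-Y_t(s)|\le\widetilde M_t(\tau)+R_t$, and also $\widetilde M_t(s+\delta)\le\Delta_t+R_t$. Doob's inequality for the submartingale $(\widetilde M_t(\tau)-2\epsilon)^+$, $\tau\ge s$, therefore gives
\begin{align*}
\P\Big(\sup_{s\le\tau\le s+\delta}|Y_t(\tau)-Y_t(s)|>4\epsilon\Big)
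&\le\P(R_t>\epsilon)+\epsilon^{-1}\P(\Delta_t+R_t-2\epsilon)^+\\
&\le2\epsilon^{-2}\P R_t^2+\epsilon^{-1}\P(\Delta_t-\epsilon)^+ .
\end{align*}
By (1), the variables $\Delta_t$ are uniformly integrable. So by (2),
$$
\lim_{t\to\infty}\P(\Delta_t-\epsilon)^+=E\big(|Y(s+\delta)-Y(s)|-\epsilon\big)^+\le\epsilon^{-3}E|Y(s+\delta)-Y(s)|^4\le C\epsilon^{-3}\delta^2 .
$$
Summing over the points $s=0,\delta,2\delta,\dots$ of $[0,N]$, we obtain
$$
\limsup_{t\to\infty}\P\big(\mathrm{osc}_N(Y_t,\delta)>12\epsilon\big)\le C(N/\delta+1)(\epsilon^{-2}+\epsilon^{-4})\delta^2,
$$
which tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $\varphi=U_qf\in\C_s$. By Lemma \ref{lem:pot}, the process $(W_t,Y_t^{1,\varphi},Y_t^{2,h},Y_t^{3,g})$ is a.s.\ c\`adl\`ag for each $t>0$, so it is a random element of $\D(\R^4)$. By Lemma \ref{lem:fdd}, its finite dimensional distributions converge to those of the stated limit. That limit is continuous by Lemma \ref{lem:cont}. It remains to check \eqref{e:osc}, which is trivial for the constant process $W_t$.

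We have $B\varphi\in\C_s$, $Bh=0$, $Bg\in\C_l$ and
$$
\frac{d}{dt}\big(e^{\lambda_1t/2}F_t(g)\big)=e^{\lambda_1t/2}F_t(Bg).
$$
So by Lemma \ref{lem:pot}, the processes $Y_t^{1,\varphi}$, $Y_t^{2,h}$ and $Y_t^{3,g}$ have the form required in Lemma \ref{lem:tight}, with $Y_t'$ equal to $Y_t^{1,B\varphi}$, $0$ and $Y_t^{3,Bg}$ respectively. Condition (1) follows from Lemma \ref{lem:mom}(3). Condition (2) follows from Lemmas \ref{lem:fdd} and \ref{lem:cont}, because $W_\infty$ is square integrable and independent of the Gaussian processes, and $G^{2,h}$ is constant in $\tau$. Hence \eqref{e:osc} holds for all four coordinates, and the theorem follows.
\end{proof}

\end{document}
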